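\documentclass[10pt,twoside]{amsart}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sech}{sech}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Harmonic maps from hyperelliptic surfaces]{Harmonic maps from hyperelliptic surfaces to the sphere and meromorphic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study harmonic maps from a hyperelliptic Riemann surface to the round $2$-sphere by passing to the punctured sphere below it. We prove that every Riemann surface of genus $2$ admits a harmonic map of degree $1$. Hence every homotopy class of maps from such a surface to $S^2$ contains a harmonic map. We also solve the existence problem for all hyperelliptic surfaces of genus $g=4$ and of genus $g\geq20$: the only classes without a harmonic map are those of degree $\pm g$ for odd $g$.
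\end{abstract}

\maketitle

\section{Introduction}
The round $2$-sphere is the simplest target for which minimizing the energy fails to produce harmonic maps. If the second homotopy group of a compact target vanishes, then every homotopy class of maps from a compact Riemann surface $M$ contains a minimizer, by Lemaire \cite{Le} and Sacks and Uhlenbeck \cite{SU}. For maps to $S^2$ of degree $d$ the infimum is $4\pi|d|$, and only holomorphic or antiholomorphic maps attain it. Eells and Wood \cite{EW} showed that there are no other harmonic maps if $|d|$ is at least the genus $g$ of $M$. In particular, no torus has a harmonic map of degree $1$.

This leaves the range $1\leq|d|\leq g-1$. Lemaire \cite{Le} constructed harmonic maps of all these degrees on special surfaces with reflection symmetries. Further examples are the Gauss maps of periodic constant mean curvature (CMC) surfaces, such as those of Lawson \cite{La} and Ritor\'e \cite{Ri}. In these constructions the conformal structure is not arbitrary. The question of which classes contain a harmonic map on a \emph{given} Riemann surface goes back to \cite{EW} and \cite{Le}, see also \cite{EL}. Its first case is $g=2$, $d=1$, where there is no holomorphic map. To our knowledge this case has remained open. We show that the harmonic map exists for every conformal structure.

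Our use of symmetry is in the spirit of Heller's work \cite{H} on Lawson's genus $2$ minimal surface. He divides by a cyclic symmetry and obtains a problem on a punctured sphere with finite holonomy around the punctures, where meromorphic connections can be written down. The same reduction was later used in \cite{BDHH} and \cite{HH}. Our argument is variational and uses the hyperelliptic involution. A map which intertwines this involution with a half-turn of $S^2$ must send each Weierstrass point to one of the two poles. These choices are homotopy invariants finer than the degree, and we minimize the energy with them prescribed. Minimizing sequences can still form bubbles. We exclude this by strict energy inequalities, following the strategy of Brezis and Coron \cite{BC} and Jost \cite{J} for the Dirichlet problem, see also Kuwert \cite{Ku}. Their inequality concerns a bubble attached to a non-constant map. The main difficulty on a closed surface is to beat a constant map with several bubbles, and this is where the meromorphic data on the sphere are used.

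In the second section we collect the known facts which we need. In the third section we introduce symmetric maps and describe how a minimizing sequence can degenerate.

The fourth section contains the two energy estimates. The first uses parallel sections of meromorphic connections on the $(2g+2)$-punctured sphere and an average over the dilations of $S^2$. The second uses differentials with a double pole and Jensen's formula.

In the last section we prove the existence results. A hyperelliptic surface of genus $g$ has a non-holomorphic harmonic map of degree $d$, $1\leq d\leq g-1$, if $d=g-1$, if $d=1$ and $g$ is even, if $d\geq10$, or if $g\geq20$ (theorem \ref{existence}). This settles the question for all Riemann surfaces of genus $2$ (theorem \ref{genustwo}), and for all hyperelliptic surfaces of genus $4$ or of genus at least $20$ (theorem \ref{complete}). For hyperelliptic surfaces finitely many pairs $(g,d)$ remain undecided, and we prove nothing about non-hyperelliptic surfaces.

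\section{Harmonic maps into $S^2$}
We identify $S^2\subset\R^3$ with $\C\cup\{\infty\}$, equipped with the metric $4|d\zeta|^2/(1+|\zeta|^2)^2$. Let $M$ be a compact Riemann surface of genus $g$. If $\eta=f\,dt$ or $\eta=f\,d\bar t$ in a holomorphic chart $t=t_1+it_2$, we write $|\eta|^2$ for the $2$-form $|f|^2dt_1\wedge dt_2$. The corresponding $L^2$-product is denoted by $\langle\cdot,\cdot\rangle$. For a map $\varphi\colon M\to S^2$ set
$$e'(\varphi)=\frac{4|\partial\varphi|^2}{(1+|\varphi|^2)^2},\qquad e''(\varphi)=\frac{4|\dbar\varphi|^2}{(1+|\varphi|^2)^2}.$$
Then $e=e'+e''$ is the energy density, and $J=e'-e''$ is the pull-back of the area form. The integrals $E$ and $E''$ of $e$ and $e''$ satisfy
\begin{equation}\label{energy}
E(\varphi)=4\pi\deg\varphi+2E''(\varphi),\qquad E(\varphi)\geq4\pi|\deg\varphi|.
\end{equation}
The critical points of $E$ are the harmonic maps. Where $\varphi$ is finite their equation is
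\begin{equation}\label{harmonic}
\varphi_{t\bar t}=\frac{2\bar\varphi}{1+|\varphi|^2}\,\varphi_t\,\varphi_{\bar t}.
\end{equation}

\begin{Pro}[Eells and Wood \cite{EW}]\label{zeros}
Let $\varphi\colon M\to S^2$ be harmonic of degree $d$. Unless it vanishes identically, $\partial\varphi$ has $2g-2+2d$ zeros, counted with multiplicity. Near a zero of multiplicity $k$ it is $t^k$ times a continuous form without zeros. The same holds for $\dbar\varphi$, with $2g-2-2d$ and $\bar t^k$. In particular, $\varphi$ is holomorphic if $d\geq g$.
\end{Pro}

We also use three results on the Sobolev space $W^{1,2}(M,S^2)$.
\begin{enumerate}[(A)]
\item A weakly harmonic map in $W^{1,2}(M,S^2)$ is smooth \cite{Hel}.
\item Mollifying $\varphi\in W^{1,2}(M,S^2)$ in $\R^3$ at small scales and projecting to $S^2$ gives smooth maps which converge strongly to $\varphi$ \cite{ScU}.
\item If $\varphi_k\to\varphi$ weakly in $W^{1,2}(M,S^2)$, then along a subsequence
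$$J(\varphi_k)\to J(\varphi)+4\pi\sum_{x\in M}n_x\delta_x$$
weakly as measures. The $n_x$ are integers, and only finitely many of them are non-zero \cite[Appendix E]{BCL}.
\end{enumerate}

\section{Symmetric maps on hyperelliptic surfaces}

\subsection{The Riemann surface}
From now on $M$ is the hyperelliptic surface of genus $g\geq2$ given by
$$y^2=\prod_{k=1}^{2g+2}(z-z_k)$$
with distinct $z_k\in\C$. Let $\sigma(z,y)=(z,-y)$ be its involution and $W$ the set of the $2g+2$ Weierstrass points. At $w\in W$ we use a chart $t$ with $t^2=z-z(w)$, so that $\sigma$ acts by $t\mapsto-t$. For $P\subset W$ we set
$$\Pi_P(z)=\prod_{w\in P}(z-z(w)),\qquad \ell(P)=\min\big(|P|,\,|W\setminus P|\big).$$
Note that $\ell(P)\leq g+1$ and $\ell(P)\equiv|P|\bmod2$.

\subsection{The type of a symmetric map}
The map $R(\zeta)=-\zeta$ is the half-turn of $S^2$ with fixed points $0$ and $\infty$.

\begin{Def}
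A map $\varphi\colon M\to S^2$ is \emph{symmetric} if $\varphi\circ\sigma=R\circ\varphi$. The \emph{type} of a smooth symmetric map is the pair $(P,d)$, where $P=\{w\in W\mid\varphi(w)=\infty\}$ and $d=\deg\varphi$. We denote by $m(P,d)$ the infimum of the energy among smooth symmetric maps of type $(P,d)$, with $m(P,d)=\infty$ if there are none.
\end{Def}

A symmetric map is a section of the flat $S^2$-bundle over $\CP^1\setminus\{z_1,\dots,z_{2g+2}\}$ which has holonomy $R$ around every puncture. It sends $W\setminus P$ to $0$, and its type does not change under symmetric homotopies.

\begin{Lem}\label{critical}
Let $\varphi$ be a strong $W^{1,2}$-limit of smooth symmetric maps of type $(P,d)$. If $E(\varphi)\leq m(P,d)$, then $\varphi$ is smooth and harmonic.
\end{Lem}
\begin{proof}
Let $\psi_k\to\varphi$ be the given maps, and let $v\colon M\to\R^3$ be smooth with $v\circ\sigma=Rv$. For small $s$ the maps $(\psi_k+sv)/|\psi_k+sv|$ have type $(P,d)$ and converge strongly to $(\varphi+sv)/|\varphi+sv|$. So this limit has energy at least $E(\varphi)$, and the first variation of $E$ at $\varphi$ vanishes in the direction $v$. The first variation is invariant under $v\mapsto Rv\circ\sigma$. By averaging, it vanishes for all smooth $v$. Now apply (A).
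\end{proof}

\begin{Lem}\label{count}
Let $\varphi$ be a symmetric harmonic map of type $(P,d)$ with $|d|<\ell(P)$. Then $\varphi$ is neither holomorphic nor antiholomorphic. Moreover, $\dbar\varphi$ vanishes at no more than $g-1-d$ Weierstrass points, and $\partial\varphi$ at no more than $g-1+d$.
\end{Lem}
\begin{proof}
A constant symmetric map has $\ell(P)=0$. A non-constant holomorphic or antiholomorphic one has a pole at each point of $P$, so $|d|\geq|P|\geq\ell(P)$. This proves the first claim. Near $w\in W$ one of $\varphi$ and $1/\varphi$ is a finite odd function of $t$. Its derivatives are even, so a zero of $\partial\varphi$ or $\dbar\varphi$ at $w$ has even multiplicity. The bounds follow from proposition \ref{zeros}.
\end{proof}

\subsection{Changing the type}
A \emph{positive step} at $w\in W$ replaces $(P,d)$ by $(P\triangle\{w\},d+1)$, where $\triangle$ is the symmetric difference. A \emph{negative step} replaces it by $(P\triangle\{w\},d-1)$. The following lemma is the symmetric form of the bubble insertion of \cite{BC} and \cite{J}.

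\begin{Lem}\label{step}
Let $\varphi$ be a smooth symmetric map, and let $(P_1,d_1)$ be obtained from its type by a step at $w$. Then
$$m(P_1,d_1)\leq E(\varphi)+4\pi.$$
The inequality is strict if the step is positive and $\dbar\varphi(w)\neq0$, or if it is negative and $\partial\varphi(w)\neq0$. In particular, a step increases $m$ by at most $4\pi$.
\end{Lem}
\begin{proof}
The isometries $\zeta\mapsto\bar\zeta$ and $\zeta\mapsto1/\zeta$ commute with $R$. So we may assume that the step is positive and that $\varphi(w)=0$. Let $\chi(t)=\chi_0(|t|/\delta)$, where $\chi_0$ is a fixed cut-off function equal to $1$ near $0$, and $\delta$ is so small that $\varphi$ is finite on the support of $\chi$. For $\lambda\in\C^*$ the map
$$\varphi_\lambda=\varphi+\lambda\chi/t$$
is smooth and symmetric. It has one additional preimage of $\infty$, namely $w$, and this preimage is positively oriented. Hence it has type $(P_1,d_1)$.

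The function $\chi\bar\varphi/t$ is bounded, and $|\varphi_\lambda|^2\geq|\varphi|^2+2\Re(\lambda\chi\bar\varphi/t)$. Inserting this in the denominator of $e''$ gives
$$E''(\varphi_\lambda)\leq E''(\varphi)+8\Re(\lambda I)+O(|\lambda|^2),$$
where
$$I=\int\left(\frac{\overline{\varphi_{\bar t}}\,\chi_{\bar t}}{t(1+|\varphi|^2)^2}-\frac{2|\varphi_{\bar t}|^2\chi\bar\varphi}{t(1+|\varphi|^2)^3}\right)dt_1\,dt_2.$$
By \eqref{energy}, letting $\lambda\to0$ proves the weak inequality. The integral of $\chi_{\bar t}/t$ is $-\pi$, and the integral of its modulus does not depend on $\delta$. Therefore $I\to-\pi\overline{\varphi_{\bar t}(w)}$ as $\delta\to0$. If $\varphi_{\bar t}(w)\neq0$, we fix $\delta$ with $I\neq0$ and take a small $\lambda$ with $\lambda I<0$.
\end{proof}

Each step changes $\ell$ by $\pm1$. We write $\N_0=\{0,1,2,\dots\}$.

\begin{Lem}\label{balance}
Let $k\leq g+1$ and $\ell(P)+j\in k+2\N_0$. Then there are $j$ steps, with arbitrarily prescribed signs, which lead from $P$ to a set $P_1$ with $\ell(P_1)\in k+2\N_0$.
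\end{Lem}
\begin{proof}
Make each step at a point of the larger one of the current set and its complement. Then $\ell$ increases until it reaches $g+1$, and afterwards alternates between $g$ and $g+1$. Its final value has the parity of $k$ and is either $\ell(P)+j$ or at least $g$. So it is at least $k$.
\end{proof}

\subsection{Minimizing sequences}
We show that a minimizing sequence loses at least $4\pi$ for each step by which its type changes in the limit.

\begin{Lem}\label{parity}
Let $f\colon S^2\to S^2$ be a Lipschitz map which commutes with $R$. Then $\deg f$ is even if and only if $f(0)=f(\infty)$.
\end{Lem}
\begin{proof}
Let $\gamma$ be the image of a meridian from $0$ to $\infty$. The image of a hemisphere bounded by this meridian and the opposite one is a $2$-chain with boundary $\gamma-R\gamma$ and signed area $2\pi\deg f$. The boundary determines the area modulo $4\pi$. If $\gamma$ is closed, then $\gamma=\partial c$, and $\gamma-R\gamma$ bounds the chain $c-Rc$ of area $0$. Otherwise $\gamma=\gamma_0+\partial c$ for a meridian $\gamma_0$. Since $\gamma_0-R\gamma_0$ bounds a hemisphere, the area is then $2\pi$ modulo $4\pi$.
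\end{proof}

\begin{Pro}\label{limit}
Let $m(P,d)<\infty$. Then there are a smooth symmetric harmonic map $\varphi$ and integers $j_+,j_-\geq0$ such that $(P,d)$ is obtained from the type of $\varphi$ by $j_+$ positive and $j_-$ negative steps, and
\begin{equation}\label{loss}
E(\varphi)+4\pi(j_++j_-)\leq m(P,d).
\end{equation}
\end{Pro}
\begin{proof}
We pass to subsequences without further mention. Let $\varphi_k$ be a minimizing sequence of type $(P,d)$, with weak limit $\varphi$. The limit is symmetric. Using (B) with a $\sigma$-invariant mollifier, we find smooth symmetric maps $\psi_k$ which converge strongly to $\varphi$. They can be assumed to have a common type $(P',d')$.

Let $n_x$ be the integers from (C). They satisfy $n_{\sigma(x)}=n_x$ and $d=d'+\sum n_x$. Let $\nu$ be the weak limit of the measures $e(\varphi_k)$. We have $\nu\geq e(\varphi)$ by lower semicontinuity, and $\nu(\{x\})\geq4\pi|n_x|$ because $|J|\leq e$. As $e(\varphi)$ has no atoms,
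\begin{equation}\label{atoms}
m(P,d)=\nu(M)\geq E(\varphi)+4\pi\sum|n_x|.
\end{equation}

We claim that $n_w$ is odd for $w\in W$ exactly if $w\in P\triangle P'$. By the theorems of Fubini and Fatou there is a small disc $D=\{|t|\leq r\}$ around $w$ with the following properties. We have $n_x=0$ for $x\in D\setminus\{w\}$ and $\nu(\partial D)=0$. Moreover, $\varphi_k$ and $\psi_k$ are bounded in $W^{1,2}(\partial D)$, and their difference tends to zero in $L^2(\partial D)$, hence uniformly. The homotopy from $\varphi_k|_{\partial D}$ to $\psi_k|_{\partial D}$ along shortest geodesics is symmetric, and its area tends to zero. Together with $\varphi_k|_D$ and $\psi_k|_D$ it defines a map as in lemma \ref{parity}. The degree of this map is
$$\frac1{4\pi}\int_D\big(J(\varphi_k)-J(\psi_k)\big)+o(1)=n_w+o(1),$$
and the two fixed points have the images $\varphi_k(w)$ and $\psi_k(w)$. This proves the claim.

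Starting from $(P',d')$, make $|n_w|$ steps with the sign of $n_w$ at each $w\in W$. For each pair $\{x,\sigma(x)\}$ outside $W$, make $2|n_x|$ steps with the sign of $n_x$ at one fixed Weierstrass point. By the claim the result is $(P,d)$. The number of steps is $j=\sum|n_x|$, so \eqref{atoms} is the inequality \eqref{loss}.

Lemma \ref{step} gives $m(P,d)\leq m(P',d')+4\pi j$, and thus $E(\varphi)\leq m(P',d')$. By lemma \ref{critical}, $\varphi$ is smooth and harmonic. Finally, apply the proof of the claim to the sequence $\psi_k$ and the constant sequence $\varphi$. Here all $n_x$ vanish, which shows that the type of $\varphi$ is $(P',d')$.
\end{proof}

\section{The energy of symmetric maps}
For integers $p,n\geq0$ with $p+n\leq g+1$ we set
$$\mu(p,n)=\min\{m(P,p-n)\mid\ell(P)\in p+n+2\N_0\}.$$
Making $p$ positive and $n$ negative steps from a constant map shows that $\mu(p,n)\leq4\pi(p+n)$.

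\begin{Def}
The pair $(p,n)$ is \emph{subcritical} if $\mu(p,n)<4\pi(p+n)$.
\end{Def}

Lemmas \ref{step} and \ref{balance} immediately give

\begin{Lem}\label{monotone}
If $(p,n)$ is subcritical, then so is every pair $(p_1,n_1)$ with $p_1\geq p$, $n_1\geq n$ and $p_1+n_1\leq g+1$.
\end{Lem}

\subsection{Meromorphic connections on the $(2g+2)$-punctured sphere}
Let $p,n\geq1$ and $p+n=g+1$. Divide $W$ into two sets $P_+,Z_+$ with $p$ elements each and two sets $P_-,Z_-$ with $n$ elements each. On the trivial line bundle over $\CP^1$ we consider the meromorphic connections
$$\nabla^\pm=d-\alpha_\pm,\qquad\alpha_\pm=\frac12\,d\log\frac{\Pi_{Z_\pm}}{\Pi_{P_\pm}}.$$
Their residues are $\pm\frac12$. Each puncture is a pole of exactly one of them, and the holonomy of that connection around it is $-1$. The parallel sections are the multiples of $a_\pm=(\Pi_{Z_\pm}/\Pi_{P_\pm})^{1/2}$.

Since the holonomy is real, the products $a_+a_-$ and $a_+\overline{a_-}$ have the same holonomy, namely $-1$ around every puncture. So they define odd functions on $M$:
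$$h=a_+a_-=\frac{y}{\Pi_{P_+}\Pi_{P_-}},\qquad u=a_+\overline{a_-}=h\,\frac{|a_-^2|}{a_-^2}.$$
The function $h$ is meromorphic of degree $g+1$. At the points of $P_+$, $P_-$, $Z_+$ and $Z_-$ the function $u$ is $1/t$, $1/\bar t$, $t$ and $\bar t$, respectively, times a smooth function without zeros. It is smooth and finite elsewhere. Hence the maps $u_c=e^cu$, $c\in\R$, are smooth and symmetric of type $(P_+\cup P_-,p-n)$.

\begin{Pro}\label{average}
Every pair $(p,n)$ with $p,n\geq1$ and $p+n=g+1$ is subcritical.
\end{Pro}
\begin{proof}
We regard $\alpha_\pm$ as forms on $M$ and set $\rho=\log|h|=\log|u|$. From $\partial u=u\alpha_+$, $\dbar u=u\overline{\alpha_-}$ and $dh=h(\alpha_++\alpha_-)$ we obtain
\begin{align*}
E(u_c)&=\int_M\sech^2(\rho+c)\,\big(|\alpha_+|^2+|\alpha_-|^2\big),\\
4\pi(g+1)=E(e^ch)&=\int_M\sech^2(\rho+c)\,|\alpha_++\alpha_-|^2.
\end{align*}
The forms $\alpha_+$ and $\alpha_-$ have simple poles on disjoint sets, so their pointwise product is integrable. We subtract the two equations and integrate over $c$. Since $\int_\R\sech^2=2$, Fubini's theorem gives
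$$\int_\R\big(4\pi(g+1)-E(u_c)\big)\,dc=4\Re\langle\alpha_+,\alpha_-\rangle.$$
Interchanging $P_-$ and $Z_-$ replaces $\alpha_-$ by $-\alpha_-$. So we can assume that the right-hand side is non-negative. Then $E(u_c)\leq4\pi(g+1)$ for some $c$.

The map $u_c$ is not harmonic. Indeed, it satisfies $u_c\,(u_c)_{t\bar t}=(u_c)_t(u_c)_{\bar t}$ away from $W$, and neither $\alpha_+$ nor $\alpha_-$ vanishes identically. So \eqref{harmonic} would force $|u_c|\equiv1$. By lemma \ref{critical} we conclude that
$$m(P_+\cup P_-,p-n)<E(u_c)\leq4\pi(g+1).\qedhere$$
\end{proof}

\subsection{Differentials with a double pole}
The second estimate uses small bubbles, of which only one is negative. For expansions of the energy near a single bubble on a surface of positive genus, compare Rupflin \cite{Ru}.

After an affine change of $z$ we can assume that $0$ and $1$ are branch points and that any two branch points have distance at least $1$. Let $w_0$ be the Weierstrass point over $0$, with its chart $t$. Let $P_+\subset W\setminus\{w_0\}$ have $p\leq g$ elements. We denote by $\Theta$ the set of odd meromorphic $1$-forms on $M$ which vanish on $P_+$, are holomorphic away from $w_0$, and have the form
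$$\theta=\big(t^{-2}+O(1)\big)\,dt$$
at $w_0$. It contains a multiple of $\Pi_{P_+}dz/(zy)$. It is an affine space over the space $\Theta_0$ of holomorphic $1$-forms vanishing on $P_+$. For the forms with a double pole at $w_0$ which occur below we use the renormalized norm
$$N(\eta)=\lim_{\epsilon\to0}\Big(\int_{M\setminus\{|t|\leq\epsilon\}}|\eta|^2-\frac{\pi}{\epsilon^2}\Big).$$

\begin{Lem}\label{dual}
If $N(\theta)>0$ for all $\theta\in\Theta$, then $(p,1)$ is subcritical.
\end{Lem}
\begin{proof}
Let $u_0=\chi/\bar t$, where $\chi$ is a radial cut-off function in the chart at $w_0$ which equals $1$ near $w_0$. Let $\mathcal V$ be the space of odd functions $v\colon M\setminus P_+\to\C$ which are smooth, vanish near $w_0$, and at each $w\in P_+$ are the sum of a smooth function and a constant multiple of the reciprocal of the chart. The form $\dbar v$, computed away from $P_+$, extends smoothly to $M$. We first find $v\in\mathcal V$ with
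\begin{equation}\label{negative}
N(\dbar u_0+\dbar v)<0.
\end{equation}

Let $\mathcal Z$ be the closure of $\dbar\mathcal V$ in the space of odd square integrable $(0,1)$-forms. Suppose that $\bar\omega$ in this space is orthogonal to $\mathcal Z$. By Weyl's lemma $\omega$ is holomorphic on $M\setminus\{w_0\}$; odd test functions suffice because $\omega$ is odd. As $\omega$ is square integrable, it is holomorphic on $M$. Testing with functions which have a pole at $w\in P_+$ shows $\omega(w)=0$, by Stokes' theorem. Thus $\omega\in\Theta_0$.

For $\theta\in\Theta$ the form $\beta=\dbar u_0+\bar\theta$ is bounded. By what we have just seen, $\theta$ can be chosen such that $\beta\in\mathcal Z$. Stokes' theorem gives $\langle\bar\theta,\dbar v\rangle=0$ for $v\in\mathcal V$, and hence
$$N(\dbar u_0+\dbar v)=N(\dbar u_0)+2\Re\langle\beta,\dbar v\rangle+\|\dbar v\|^2.$$
The infimum of this expression over $\mathcal V$ is $N(\dbar u_0)-\|\beta\|^2$. Write $\theta=f\,dt$ in the chart at $w_0$. Then
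$$\int_{|t|>\epsilon}(u_0)_{\bar t}\,f\,dt_1\,dt_2=-\frac1{2i}\int_{|t|=\epsilon}\frac{f}{\bar t}\,dt=-\frac\pi{\epsilon^2}.$$
Expanding $|\beta|^2$ therefore gives $\|\beta\|^2=N(\dbar u_0)+N(\theta)$. So the infimum is $-N(\theta)<0$, which proves \eqref{negative}.

Now let $u=u_0+v$ with $v$ as in \eqref{negative}, and let $p_0\leq p$ be the number of poles of $v$. For $s>0$ the map $su$ is smooth and symmetric. Its type $(P,d)$ satisfies $\ell(P)=|P|=p_0+1$ and $d=p_0-1$. Choose a disc $D=\{|t|\leq\delta\}$ on which $u=1/\bar t$. The integral of $e''(su)$ over $D$ is $4\pi-4\pi s^2/(\delta^2+s^2)$, so
$$E''(su)\leq4\pi-\frac{4\pi s^2}{\delta^2+s^2}+4s^2\int_{M\setminus D}|\dbar u|^2=4\pi+4s^2N(\dbar u)+O(s^4).$$
For small $s$ this is less than $4\pi$, and \eqref{energy} gives $E(su)<4\pi(p_0+1)$. Thus $(p_0,1)$ is subcritical, and so is $(p,1)$ by lemma \ref{monotone}.
\end{proof}

The hypothesis of the lemma can be checked on the sphere.

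\begin{Pro}\label{jensen}
If $g\geq11$, then $(11,1)$ is subcritical.
\end{Pro}
\begin{proof}
Order the non-zero branch points by their moduli $1=r_1\leq r_2\leq\dots\leq r_{2g+1}$, and let $P_+$ correspond to the first $11$ of them. For $\theta\in\Theta$ we have
$$\theta^2=\frac{F(z)}{4z^3}\,dz^2$$
with a rational function $F$ and $F(0)=1$. This function vanishes at the $11$ chosen branch points. Its poles in $\C$ are simple and lie among the remaining ones. Let $\hat F(r)$ be the mean of $|F|$ on the circle $|z|=r$. As $z$ has degree $2$ on $M$,
$$N(\theta)=\pi\int_0^\infty\big(\hat F(r)-1\big)\frac{dr}{r^2}.$$
Jensen's formula and the convexity of the exponential function give
$$\hat F(r)\geq\exp\int_0^rk(\tau)\,\frac{d\tau}\tau,$$
where $k(\tau)$ is the number of zeros minus the number of poles of $F$ in $|z|\leq\tau$. If this disc contains $q$ non-zero branch points, then $k(\tau)\geq\min(q,22-q)$.

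Set $A=r_3$ and $B=r_{20}=(1+s)A$, with $s\geq0$. Then $k\geq0$ on $[0,1)$, $k\geq1$ on $[1,A)$ and $k\geq3$ on $[A,B)$. On these intervals $\hat F(r)$ is at least $1$, $r$ and $r^3/A^2$, respectively. Consequently
$$\frac{N(\theta)}\pi>-1+\log A+\frac{(1+s)^2-1}2.$$
Assume that $N(\theta)\leq0$. Then
\begin{equation}\label{thin}
A^2<e^{2-2s-s^2},\qquad B^2<e^2(1+s)^2e^{-2s}\leq e^2<8.
\end{equation}
The annulus $A\leq|z|\leq B$ contains at least $18$ branch points. The arguments of two of them differ by at most $\pi/9$, and $(\pi/9)^2<1/8$. If their moduli are $r$ and $r'$, their squared distance is at most $(r-r')^2+rr'/8$. This expression is convex in each variable, so it is at most
$$\max\Big(\frac{B^2}8,\ \frac{A^2}8\,(1+s+8s^2)\Big).$$
Both numbers are less than $1$. For the first this is \eqref{thin}. For the second it suffices, again by \eqref{thin}, to show $1+s+8s^2\leq8e^{-2}e^{2s+s^2}$. We have $8e^{-2}>1.08$ and $e^{2s+s^2}\geq1+2s+3s^2+\frac{10}3s^3+3s^4$. So the difference of the two sides is at least
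$$(0.08+3.24s^4)+(1.16s+3.6s^3)-4.76s^2\geq s^2+4s^2-4.76s^2\geq0,$$
by the inequality of the arithmetic and geometric means.

We have found two branch points at distance less than $1$, which contradicts the normalization of $z$. Hence $N>0$ on $\Theta$, and lemma \ref{dual} applies.
\end{proof}

\section{Harmonic maps of prescribed degree}
A subcritical pair prevents a minimizing sequence from converging to a constant. It could still converge to a non-constant map and form bubbles. In that case we move one of the bubbles to a Weierstrass point where it lowers the energy. This is the reason for minimizing over several sets $P$ at once.

\begin{Pro}\label{attained}
Let $(p,n)$ be subcritical with $1\leq n\leq p$. Assume that $n=1$ or $2p\leq g+2$. Then there is a symmetric harmonic map of degree $p-n$ and energy $\mu(p,n)$ which is neither holomorphic nor antiholomorphic.
\end{Pro}
\begin{proof}
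Choose $P$ with $\ell(P)\in p+n+2\N_0$ and $m(P,p-n)=\mu(p,n)$. Let $\varphi$ and $j_\pm$ be given by proposition \ref{limit}. Let $(P',d')$ be the type of $\varphi$, and write $\ell'=\ell(P')$ and $j=j_++j_-$. Then
$$d'=p-n-j_++j_-,\qquad\ell'+j\in p+n+2\N_0.$$
From \eqref{energy} and \eqref{loss} we get
$$4\pi|d'|\leq E(\varphi)\leq\mu(p,n)-4\pi j<4\pi(p+n-j)\leq4\pi\ell'.$$
Thus $|d'|<\ell'$, and lemma \ref{count} applies to $\varphi$. If $j=0$, then $\varphi$ is the required map.

Assume that $j\geq1$. We claim that there is a step from $(P',d')$ with the following three properties:
\begin{itemize}
\item it is positive if $j_+\geq1$, and negative otherwise;
\item the inequality of lemma \ref{step} is strict for it;
\item the new set $P_1$ satisfies $\ell(P_1)+j-1\in p+n+2\N_0$.
\end{itemize}
Given such a step, we make the remaining $j-1$ steps as in lemma \ref{balance}, so that there are $j_+$ positive and $j_-$ negative steps in total. The resulting type competes in the definition of $\mu(p,n)$. Hence $\mu(p,n)<E(\varphi)+4\pi j$, which contradicts \eqref{loss}.

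It remains to prove the claim. Suppose first that $\ell'+j\geq p+n+2$. Then the third property holds for a step at any of the $2g+2$ Weierstrass points. By lemma \ref{count} the second one fails for at most $g-1+|d'|\leq2g-1$ of them.

Now suppose that $\ell'+j=p+n$. Then $\ell'\leq g$, and
$$\ell'+d'=2(p-j_+),\qquad\ell'-d'=2(n-j_-).$$
The third property holds at the $2g+2-\ell'$ points of the larger one of $P'$ and $W\setminus P'$. If $j_+\geq1$, we use $\ell'-d'\leq2n\leq g+1$. It gives $2g+2-\ell'>g-1-d'$, so $\dbar\varphi\neq0$ at one of these points. If $j_+=0$, then $j_-\geq1$, and $\ell'-d'>0$ forces $n\geq2$. By hypothesis $\ell'+d'=2p\leq g+2$. This gives $2g+2-\ell'>g-1+d'$, so $\partial\varphi\neq0$ at one of these points. The claim follows in both cases.
\end{proof}

\begin{The}\label{existence}
Let $M$ be a hyperelliptic Riemann surface of genus $g\geq2$, and let $1\leq d\leq g-1$. Assume one of the following:
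\begin{enumerate}[\rm(a)]
\item $d=g-1$;
\item $d=1$ and $g$ is even;
\item $d\geq10$;
\item $g\geq20$.
\end{enumerate}
Then there is a symmetric harmonic map $M\to S^2$ of degree $d$ and energy less than $4\pi(g+1)$ which is neither holomorphic nor antiholomorphic.
\end{The}
\begin{proof}
In case (a) we take $(p,n)=(g,1)$, and in case (b) we take $(p,n)=(\frac g2+1,\frac g2)$. These pairs are subcritical by proposition \ref{average}.

In case (c) we have $g\geq11$ and take $(p,n)=(d+1,1)$. In case (d) we may assume $d\leq9$ and take $(p,n)=(11,11-d)$. Here $p+n\leq21\leq g+1$ and $2p=22\leq g+2$. These pairs are subcritical by proposition \ref{jensen} and lemma \ref{monotone}.

In all four cases proposition \ref{attained} applies.
\end{proof}

\begin{Rem}
In case (a), $\dbar\varphi$ has no zeros by proposition \ref{zeros}, and $E''(\varphi)<4\pi$ by \eqref{energy}. Since $\varphi$ is harmonic, the complex antilinear part of $d\varphi$ is a closed $\R^3$-valued $1$-form. It integrates to a conformal immersion with unit normal $\varphi$, mean curvature $1$ and area form $e''(\varphi)$, see \cite{Ke}. Thus every hyperelliptic surface is the conformal type of a CMC immersion with translational periods whose fundamental piece has less area than the unit sphere. We do not claim that the group of periods is discrete.
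\end{Rem}

To pass to all homotopy classes we recall three classical facts, see \cite{FK}. Every surface of genus $g$ has meromorphic functions of all degrees $d\geq g+1$. A hyperelliptic surface has meromorphic functions of all even degrees, namely the rational functions of $z$. It has none of odd degree $d\leq g$. Moreover, composition with $\zeta\mapsto\bar\zeta$ preserves harmonicity and changes the sign of the degree. Since all surfaces of genus $2$ are hyperelliptic, case (a) of theorem \ref{existence} yields

\begin{The}\label{genustwo}
Every compact Riemann surface $M$ of genus $2$ admits a harmonic map to the round sphere $S^2$ of degree $1$ and energy less than $12\pi$. Consequently, every homotopy class of maps $M\to S^2$ contains a harmonic map.
\end{The}

In higher genus one exception appears, which is the analogue of the missing map of degree $1$ on the torus.

\begin{The}\label{complete}
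Let $M$ be a hyperelliptic Riemann surface of genus $g$, where $g=2$, $g=4$ or $g\geq20$. There is a harmonic map $M\to S^2$ of degree $d$ unless $g$ is odd and $|d|=g$. In this exceptional case there is none.
\end{The}
\begin{proof}
We may assume $d\geq0$. If $d$ is even or $d\geq g+1$, there is a holomorphic map. If $d$ is odd and $d\leq g-1$, we apply theorem \ref{existence}: case (a) for $g=2$, cases (a) and (b) for $g=4$, and case (d) for $g\geq20$. The only remaining possibility is that $d=g$ is odd. A harmonic map of this degree would be holomorphic by proposition \ref{zeros}, and no such function exists.
\end{proof}

\begin{Rem}
For hyperelliptic surfaces the existence question is now undecided only for odd $|d|\leq\min(9,g-2)$ and $3\leq g\leq19$, apart from the case that $|d|=1$ and $g$ is even. The first such pair is $(g,d)=(3,1)$. By lemma \ref{monotone} and proposition \ref{attained}, all of these cases would follow if $(\lfloor g/2\rfloor+1,1)$ were always subcritical. We have not proved this.
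\end{Rem}

\end{document}
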